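\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,indentfirst}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\newenvironment{proof}[1][Proof]{\noindent{\em #1:}}{\quad\hfill$\Box$\vspace{2ex}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tp}{{}^{t}\!}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Constantly curved minimal 2-spheres in the complex hyperquadric:
an elementary approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
Short proofs are given of the theorems of Chi, Xie and Xu on constantly curved
2-spheres minimal in both $\C P^n$ and its hyperquadric. The moduli space is
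read off from one real quadratic form. Holomorphic 2-spheres of higher degree
are produced by a choice of signs, and their moduli are counted by the implicit
function theorem, which also improves the lower bound to the dimension.
Uniqueness in the totally real case follows by averaging over a circle.

\section{Introduction}

A minimal 2-sphere of constant curvature in $\C P^n$ is rigid: it is congruent
to a Veronese map \cite{BO,BJRW}. In the hyperquadric
$\Q_{n-1}=\{z_0^2+\cdots+z_n^2=0\}\subset\C P^n$, such spheres come in
families. Peng, Wang and Xu \cite{PWX} classified the homogeneous ones, and
asked whether a linearly full totally real minimal 2-sphere of $\Q_{n-1}$ can
be minimal in $\C P^n$ too. Examples occur in the work of Jiao and Li
\cite{JL}. Macia, Nagatomo and Takahashi \cite{MNT}, and then Macia and Nagatomo
\cite{MN}, described moduli spaces by a generalization of the theory of
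do~Carmo and Wallach \cite{DW}. Recently, Jie and Jiao \cite{JJ1,JJ3} have
studied the classification without assuming minimality in $\C P^n$.

Chi, Xie and Xu \cite{CXX} identified the moduli space of constantly curved
2-spheres minimal in both spaces with a set of complex symmetric matrices modulo
$U(1)\times SU(2)$, and drew two main conclusions from this. We reprove all
three results. The identification is Theorem~\ref{moduli} below, and the first
conclusion is the following.

\begin{theorem}\label{thm-real}
Let $d$ be a positive integer. The hyperquadric $\Q_{n-1}$ contains a linearly
full totally real $2$-sphere of constant curvature $8/(d^2+2d)$, minimal in both
$\Q_{n-1}$ and $\C P^n$, if and only if $d$ is even and $n=2d+1$. Any two such
spheres differ by an element of $O(n+1;\R)$ and a reparametrization.
\end{theorem}

The second concerns holomorphic 2-spheres of degree $d>(n-1)/2$. We obtain it
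with a larger dimension bound.

\begin{theorem}\label{thm-hol}
Let $d\geq3$ and $d+2\leq n\leq 2d+1$.

{\bf (1)} There is a linearly full constantly curved holomorphic $2$-sphere of
degree $d$ in $\Q_{n-1}$.

{\bf (2)} If $n\geq d+4$, the moduli space of such spheres has real dimension at
least
\[
N:=d^2-d-4-\frac{l(l+1)}{2},\qquad l:=2d+1-n.
\]
If $n\geq d+5$, then $N>(n-d)^2-11(n-d)+33$.
\end{theorem}

The last expression is the bound in \cite[Theorem 1.2]{CXX}. For $n=d+5$ it
equals $3$, whereas $N=(d^2+5d-20)/2$. The hypothesis $d\geq3$ is that of
\cite[Theorem 5.1]{CXX}. Compared with the statement in the introduction of
\cite{CXX}, it excludes only $(d,n)=(2,4)$, where no such sphere exists; see
Remark~\ref{compare}.

The proofs in \cite{CXX} first determine the $O(n+1;\R)$-orbits on a complex
Grassmannian, by means of the normal exponential map of an orbit in $U(n+1)$.
They go on to use the normal form of a symmetric matrix under unitary congruence
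together with its stabilizer, and a parameter count for a family of block
matrices. None of this is needed here, nor is the Clebsch--Gordan formula, on
which \cite{MNT,MN} rely. Besides linear algebra and the implicit function
theorem, we quote only the rigidity of the Veronese maps and the principal orbit
theorem.

Several ingredients are borrowed. Recording a map by a semidefinite form, as in
Lemma~\ref{gram}, is the idea of do~Carmo and Wallach. It is used for quadrics
in \cite{MNT,MN}, and Gram data play the same role in \cite{JJ1} and, for
quaternionic targets, in \cite[Proposition 8.2]{JJ2}. The anti-diagonal matrices
in Lemma~\ref{signs} and the inequalities between their weights come from
\cite[Section 5]{CXX}; a greedy choice of signs replaces the case analysis made
there. Lemma~\ref{vanish} is a known fact, akin to Calabi's rigidity theorem
\cite{Ca}, for which we give a direct proof; a rigidity theorem for totally real
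maps is also proved in \cite[Section 7]{MN}. The main new step is the dimension
count: when the first and last rows of the symmetric matrix vanish, the equation
that puts the sphere in the hyperquadric is a submersion.

Section~\ref{sec-pre} fixes notation. Section~\ref{sec-mod} describes the moduli
space, and Sections~\ref{sec-hol} and~\ref{sec-real} prove
Theorems~\ref{thm-hol} and~\ref{thm-real}, respectively. Numbered references to
\cite{CXX} and \cite{MN} follow the arXiv versions.

\section{Preliminaries}\label{sec-pre}

\subsection{Veronese maps.}

Identify $\C^{d+1}$ with the binary forms of degree $d$ in $u,v$ through the
orthonormal basis $e_j=\binom dj^{1/2}u^{d-j}v^j$, $0\leq j\leq d$. Linear
substitution gives an irreducible unitary representation $\rho$ of $SU(2)$ on
this space. Regard $\C P^1$ as the set of lines of linear forms. For
$0\leq p\leq d$, the \emph{Veronese map} $Z_{d,p}:\C P^1\to\C P^d$ sends $[x]$
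to $[x^{d-p}y^p]$, where $y$ is a nonzero linear form orthogonal to $x$. In an
affine chart we use the lifts
\[
Z_{d,p}(z)=(u+zv)^{d-p}(v-\bar zu)^p,\qquad
Z_d(z):=Z_{d,0}(z)=\sum_{j=0}^d\tbinom dj^{1/2}z^je_j .
\]
This is the usual Veronese sequence. Indeed, the $p$-th osculating space of
$Z_d$ at $[x]$ consists of the multiples of $x^{d-p}$, and the monomials in
$x,y$ are mutually orthogonal. The map $Z_{d,p}$ is $SU(2)$-equivariant, so its
values span $\C^{d+1}$.

By a \emph{frame} we mean a complex $(n+1)\times(d+1)$ matrix $E$ with
$E^*E=Id$. The frames form a compact manifold $\mathcal F$ of real dimension
$2(n+1)(d+1)-(d+1)^2$. We give $\C P^n$ holomorphic sectional curvature $4$.

\begin{theorem}[\cite{BO,BJRW}]\label{rigid}
Up to reparametrization, the constantly curved minimal $2$-spheres in $\C P^n$
that span a projective $d$-plane are exactly the maps $EZ_{d,p}$, where $E$ is a
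frame and $0\leq p\leq d$. The curvature $K$ and K\"ahler angle $\theta$ of
$EZ_{d,p}$ satisfy
\[
K=\frac4{d+2p(d-p)},\qquad \cos\theta=\frac{d-2p}{d+2p(d-p)}.
\]
\end{theorem}

The holomorphic spheres are those with $p=0$, and they have degree $d$. The
totally real ones ($\cos\theta=0$) are those with $d=2p$.

\subsection{Spheres in the hyperquadric.}

Write $\xi\cdot\eta=\tp\xi\,\eta$ for the complex bilinear product. The sphere
$EZ_{d,p}$ lies in $\Q_{n-1}$ exactly when $\tp EE$ belongs to
\[
\mathscr S_{d,p}:=\{S\in Sym_{d+1}(\C)\mid \tp Z_{d,p}\,S\,Z_{d,p}\equiv0\}.
\]
It is then minimal in $\Q_{n-1}$ as well, since its mean curvature vector there
is a projection of the one in $\C P^n$. Let $\mathcal E_{d,n,p}\subset\mathcal F$
be the set of these frames.

A sphere in $\Q_{n-1}$ is \emph{linearly full} if it lies in no hyperplane
$a\cdot\xi=0$ with $0\neq a\in\R^{n+1}$. Likewise, we call $E$ \emph{full} if its
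image lies in no such hyperplane. This is an open condition, and it holds
exactly when $EZ_{d,p}$ is linearly full.

Two spheres are \emph{congruent} if they differ by an element of $O(n+1;\R)$ and
a reparametrization in $SU(2)$. A sphere determines its frame up to a scalar. In
fact, if $E$ and $E'$ give the same map, then $E'=EU$ with $U$ unitary, and every
$Z_{d,p}(z)$ is an eigenvector of $U$. The eigenvalue is continuous in $z$ and
takes finitely many values, so it is constant, and $U$ is a scalar. Hence the
moduli space of congruence classes is
\[
\mathcal M_{d,n,p}=\mathcal E_{d,n,p}/G,\qquad
G:=O(n+1;\R)\times U(1)\times SU(2),
\]
where $(A,\lambda,g)$ acts by $E\mapsto\lambda AE\rho(g)^{-1}$.

We say that a space has \emph{dimension at least $N$} if some nonempty open
subset of it is a manifold of dimension at least $N$. By the principal orbit
theorem \cite[Chapter IV, Section 3]{Br}, if a compact Lie group $H$ acts
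smoothly on a nonempty manifold $X$, then $X/H$ has dimension at least
$\dim X-\dim H$.

\section{The moduli space}\label{sec-mod}

For $S\in Sym_{d+1}(\C)$, let $\|S\|$ be its largest singular value, and let
$\mu(S)$ be the number of its singular values equal to $1$.

\begin{lemma}\label{gram}
A frame $E$ with $\tp EE=S$ exists if and only if $\|S\|\leq1$ and
$\mu(S)\geq2d+1-n$. It is unique up to left multiplication by $O(n+1;\R)$, and
it is full if and only if $\mu(S)=2d+1-n$.
\end{lemma}

\begin{proof}
The formula $T\xi=\sqrt2\,\re(E\xi)$ is a bijection between complex linear maps
$E:\C^{d+1}\to\C^{n+1}$ and real linear maps $T:\C^{d+1}\to\R^{n+1}$. The image
of $E$ lies in no real hyperplane $a\cdot\xi=0$ exactly when $T$ is onto. We have
\[
|T\xi|^2=|E\xi|^2+\re(E\xi\cdot E\xi).
\]
Replacing $\xi$ by $\ii\xi$ fixes the first summand and negates the second. So
the two equations $E^*E=Id$ and $\tp EE=S$ together are equivalent to
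\[
|T\xi|^2=q(\xi):=|\xi|^2+\re(\tp\xi S\xi).
\]
Such a $T$ exists if and only if the real quadratic form $q$ is positive
semidefinite of rank at most $n+1$. It is then unique up to $O(n+1;\R)$, and it
is onto if and only if the rank is $n+1$.

The form $q$ is represented by $Id+C$, where $C\xi=\overline{S\xi}$. The real
symmetric operator $C$ anticommutes with $\sqrt{-1}$ and has square $S^*S$. Its
eigenvalues are therefore $\pm\sigma_0,\ldots,\pm\sigma_d$, where the $\sigma_j$
are the singular values of $S$. Thus $q\geq0$ if and only if $\|S\|\leq1$, and
$q$ has rank $2d+2-\mu(S)$.
\end{proof}

Put
\[
\mathbf S_{d,n,p}:=\{S\in\mathscr S_{d,p}\mid \|S\|\leq1,\ \mu(S)\geq2d+1-n\},
\]
and let $U(1)\times SU(2)$ act on it by
$S\mapsto\lambda\,\tp\rho(g)^{-1}S\rho(g)^{-1}$. We recover
\cite[Theorem 4.4]{CXX}.

\begin{theorem}\label{moduli}
The map $E\mapsto\tp EE$ induces a homeomorphism
\[
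\mathcal M_{d,n,p}\cong\mathbf S_{d,n,p}/(U(1)\times SU(2)).
\]
The linearly full spheres correspond to the matrices with $\mu(S)=2d+1-n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{gram}, the map induces a continuous bijection from the compact
space $\mathcal E_{d,n,p}/O(n+1;\R)$ to $\mathbf S_{d,n,p}$, hence a
homeomorphism. It carries the action of $(\lambda,g)$ to that of
$(\lambda^2,g)$. The last assertion is part of the lemma.
\end{proof}

\section{Holomorphic 2-spheres of higher degree}\label{sec-hol}

Rows and columns are numbered from $0$.

\begin{lemma}\label{signs}
Let $d\geq3$ and $l\geq0$, and let $I=\{c,c+1,\ldots,c+l+1\}$ be contained in
$\{0,\ldots,d\}$. There is an $S\in\mathscr S_{d,0}$ with $\|S\|\leq1$ and
$\mu(S)=l$ whose rows indexed outside $I$ vanish.
\end{lemma}

\begin{proof}
Put $m=2c+l+1$, so that $j\mapsto m-j$ reverses $I$. Let $S$ have a real entry
$s_j=s_{m-j}$ in position $(j,m-j)$ for each $j\in I$, and zeros elsewhere. Its
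singular values are the $|s_j|$, $j\in I$, together with zeros. With
$\epsilon_j=\sqrt{\binom dj\binom d{m-j}}$, the condition $\tp Z_dSZ_d\equiv0$
is the single equation
\begin{equation}\label{balance}
\sum_{c\leq j\leq m/2}w_js_j=0,\qquad
w_j:=\begin{cases}2\epsilon_j,&j<m/2,\\ \epsilon_j,&j=m/2.\end{cases}
\end{equation}
Let $a$ be the largest integer less than $m/2$. We claim that $w_j<w_a$ for
$j\neq a$. For $c\leq j\leq a$,
\[
\frac{\epsilon_{j+1}^2}{\epsilon_j^2}
=\frac{m-j}{j+1}\cdot\frac{d-j}{d-m+j+1}.
\]
Both factors exceed $1$ when $j<a$, so $w_c<\cdots<w_a$. If $m=2r$, then $a=r-1$
and $1\leq r\leq d-1$, and at $j=a$ the ratio is $(1+\frac1r)(1+\frac1{d-r})$.
This is less than $4$ because $d\geq3$, so $w_r<w_a$ as well.

Now go through the indices $j\neq a$ in \eqref{balance} one at a time. Choose
$s_j=\pm1$ with sign opposite to that of the sum of the terms already chosen,
taking either sign when that sum is zero. By the claim, the sum always stays in
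$(-w_a,w_a)$. So \eqref{balance} is solved by some $s_a\in(-1,1)$. Then
$|s_j|=1$ for exactly the $l$ indices in $I\setminus\{a,m-a\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hol}]
{\bf (1)} Here $0\leq l=2d+1-n\leq d-1$. Apply Lemma~\ref{signs} to
$I=\{0,\ldots,l+1\}$, and then Lemma~\ref{gram}.

{\bf (2)} Now $l\leq d-3$, so we may take $I=\{1,\ldots,l+2\}$ instead, which
contains neither $0$ nor $d$. We get a full frame
$E=(E_0,\ldots,E_d)\in\mathcal E_{d,n,0}$ for which rows $0$ and $d$ of $\tp EE$
vanish. Equivalently,
\begin{equation}\label{normal}
E^*\overline{E_0}=E^*\overline{E_d}=0 .
\end{equation}
The set $\mathcal E_{d,n,0}$ is the zero set of the map
\[
\Phi:\mathcal F\to\C[z]_{\leq2d},\qquad \Phi(F)=FZ_d(z)\cdot FZ_d(z),
\]
with values in the polynomials of degree at most $2d$. We show that $\Phi$ is a
submersion at $E$. Given polynomials $\alpha,\beta$ of degree at most $d$, define
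a matrix $\dot E$ by
\[
\dot EZ_d(z)=\alpha(z)\overline{E_0}+\beta(z)\overline{E_d}.
\]
By \eqref{normal}, $E^*\dot E=0$, so $\dot E$ is tangent to $\mathcal F$ at $E$.
Since the columns of $E$ are orthonormal, $EZ_d\cdot\overline{E_0}=1$ and
$EZ_d\cdot\overline{E_d}=z^d$. Hence
\[
d\Phi_E(\dot E)=2\,EZ_d\cdot\dot EZ_d=2(\alpha+z^d\beta),
\]
and every polynomial of degree at most $2d$ has this form.

So a small neighborhood of $E$ in $\mathcal E_{d,n,0}$ consists of full frames
and is a submanifold of $\mathcal F$ of real codimension $4d+2$. The same holds
for the union $X$ of its $G$-translates. The space $X/G$ is open in the moduli
space of linearly full spheres, and has dimension at least
\[
\underbrace{2(n+1)(d+1)-(d+1)^2-(4d+2)}_{\dim X}
-\underbrace{\Big(\frac{n(n+1)}2+4\Big)}_{\dim G}.
\]
Substituting $n=2d+1-l$ turns this into $N$.

Finally put $k=n-d\geq4$, so that $d=k+l-1$. Then
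\begin{equation}\label{N}
N=k^2-3k-2+\frac{l(4k+l-7)}2\ \geq\ k^2-3k-2 .
\end{equation}
The right hand side exceeds $k^2-11k+33$ by $8k-35$, which is positive for
$k\geq5$.
\end{proof}

\begin{remark}\label{compare}\rm
Theorem~\ref{thm-hol} also gives the refined statement \cite[Theorem 5.1]{CXX}.
Write $\mathbf H_{d,n}$ for the set of spheres $EZ_d$ in $\Q_{n-1}$. Up to
congruence, $\mathbf H_{d,n}\setminus\mathbf H_{d,n-1}$ consists of the linearly
full ones. So part (1) says that
\[
\varnothing\neq\mathbf H_{d,d+2}\subsetneqq\mathbf H_{d,d+3}\subsetneqq\cdots
\subsetneqq\mathbf H_{d,2d+1}.
\]
The bounds asked of $\mathbf H_{d,d+k}$ there are $(k-1)^2-11(k-1)+33$ for the
linearly full part when $k\geq5$, and $3$ when $k=4$. The first follows from
\eqref{N}, since $10k>47$. For $k=4$ and $d\geq4$, \eqref{N} gives $N\geq7$. For
$k=4$ and $d=3$ the moduli space has dimension exactly $N=2$
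\cite[Section 6.3]{CXX}, so the bound $3$ must be read before dividing by
$U(1)\times SU(2)$. Using $O(n+1;\R)$ in place of $G$ above then gives $N+4=6$.

The only pair with $(n-1)/2<d\leq n-2$ and $d<3$ is $(d,n)=(2,4)$. Every matrix
in $\mathscr S_{2,0}$ is anti-diagonal with entries $s,-s,s$, so $\mu(S)$ is $0$
or $3$, whereas linear fullness in $\Q_3$ requires $\mu(S)=1$. This pair must
therefore be excluded, in agreement with \cite[Section 6.2]{CXX}.
\end{remark}

\section{Totally real 2-spheres}\label{sec-real}

\begin{lemma}\label{vanish}
If $d=2p$, then $\mathscr S_{d,p}=\{0\}$.
\end{lemma}

\begin{proof}
Let $S=(s_{ij})\in\mathscr S_{d,p}$, and let $b$ be the symmetric bilinear form
with matrix $S$. Thus $b(x^py^p,x^py^p)=0$ whenever the linear forms $x,y$ are
orthogonal. Fix an orthogonal pair $x,y$ of equal length, and put
$h_k=x^{p-k}y^{p+k}$ for $|k|\leq p$. For each $z\in\C$, the forms $x+zy$ and
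$y-\bar zx$ are again orthogonal, and
\[
(x+zy)^p(y-\bar zx)^p=\sum_{k=-p}^pf_k(z)h_k,\qquad
f_k(z):=\sum_{i-j=k}\tbinom pi\tbinom pj z^i(-\bar z)^j .
\]
Therefore $\sum_{k,k'}f_kf_{k'}\,b(h_k,h_{k'})=0$. Since
$f_k(\lambda z)=\lambda^kf_k(z)$ for $|\lambda|=1$, averaging over $\lambda$
leaves
\[
f_0^2\,b(h_0,h_0)+2\sum_{k=1}^pf_kf_{-k}\,b(h_k,h_{-k})=0 .
\]
For $0\leq k\leq p$, the product $f_kf_{-k}$ is a polynomial in $|z|^2$ with
lowest term $(-1)^k\binom pk^2|z|^{2k}$. So these products are linearly
independent, and in particular $b(x^d,y^d)=b(h_{-p},h_p)=0$.

Apply this to $x=u+wv$ and $y=v-\bar wu$. For all $w\in\C$ we get
\[
\sum_{i,j=0}^d\sqrt{\tbinom di\tbinom dj}\;s_{i,d-j}\,w^i(-\bar w)^j=0,
\]
whence $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-real}]
By Theorem~\ref{rigid}, a totally real sphere of constant curvature that is
minimal in $\C P^n$ is, after reparametrization, some $EZ_{2p,p}$. Its curvature
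is $8/((2p)^2+2(2p))$, so $d=2p$. By Lemma~\ref{vanish}, it lies in $\Q_{n-1}$
if and only if $\tp EE=0$. By Lemma~\ref{gram} with $S=0$, a full frame with this
property exists exactly when $n=2d+1$, and it is unique up to $O(n+1;\R)$.
\end{proof}

Explicitly, the sphere is $[Z_{d,d/2},\,\ii Z_{d,d/2}]$ in $\Q_{2d}$.

We close with a question. When $n=2d+1$, the bound $N=d^2-d-4$ is the exact
dimension of the moduli space \cite[Theorem 4.5]{CXX}.

\medskip
{\bf Question.} {\em Is $N$ also the exact dimension of the moduli space in
Theorem~{\rm\ref{thm-hol}} for $d+4\leq n\leq2d$?}

\end{document}
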